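\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\se{\mathsf{e}}
\def\eps{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A necessary and sufficient condition for $L_p$-solvability]{Elliptic and parabolic systems in composite media: a necessary and sufficient condition for $L_p$-solvability}
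\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K41, 35J48, 35R05, 35B65}
\keywords{higher order systems, variably partially VMO coefficients, laminates, transmission problems, necessary conditions}

\begin{abstract}
Under a mild non-oscillation assumption, we characterize the media in which the $L_p$-theory of laminates remains valid for divergence form parabolic systems of arbitrary order. They are the media whose distance from laminates on small balls tends to zero on average over scales. Thus the variably partially VMO condition is necessary, up to a set of scales of density zero. A similar converse is proved for the $VMO_x$ condition. For composites with Lipschitz interfaces, the condition is already forced by real symmetric scalar elliptic equations with piecewise constant coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

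\section{Introduction}

The subject of this paper is the $L_p$-theory of the operators
\begin{equation}\label{op}
u_t+(-1)^m\cL u:=u_t+(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha(a_{\alpha\beta}D^\beta u)
\end{equation}
and of their elliptic counterparts. Here $x\in\bR^d$, $d\ge2$, and the $a_{\alpha\beta}$ are bounded, uniformly elliptic, complex $n\times n$ matrices. We ask how much regularity of the coefficients this theory requires.

The known sufficient conditions have been weakened several times. Continuity was replaced by vanishing mean oscillation (VMO) in \cite{CFL,DF}. Krylov \cite{Kr07} removed all regularity in time (the class $VMO_x$), and Dong and Kim \cite{DKa} extended his result to higher order systems. Kim and Krylov \cite{KK} removed all regularity in one spatial direction. Krylov \cite{Kr09} then let that direction depend on the ball, which gives the class of \emph{variably partially VMO} coefficients. For divergence form equations of second order, see \cite{DKc,BW}, and see \cite{LN,ERS} for composites with $C^{1,\mu}$ and $C^1$ interfaces. Our starting point is the paper \cite{DK} of Dong and Kim, whose stated goal is to find minimal assumptions for \eqref{op}. They prove solvability whenever the coefficients are close in the mean, on every small cylinder, to a \emph{laminate}, that is, a function of one spatial variable.

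In the opposite direction there are counterexamples built on particular geometries: a point singularity \cite{Me}, a corner \cite{ERS}, four quadrants \cite{DKd}, and one-dimensional coefficients which are rough in both $t$ and $x$ \cite{Kr16,DL}. They show that some assumption is needed. They leave open whether geometries unrelated to laminates could also support the theory, and we know of no earlier result which rules this out.

The question cannot be settled one operator at a time. For example, the triangular operator $(\Delta u^1,\,\Delta u^2+\Div(bDu^1))$ admits $L_p$-estimates for every measurable $b$ with $|b|\le1$. However, the conditions listed above are conditions on a \emph{medium}: if a function $b(x)$ satisfies one of them, so does every continuous function of $b$. We therefore fix $b$, which one may think of as the vector of indicator functions of the phases of a composite. We then consider all coefficients $\Phi(t,b(x))$, where $\Phi$ is a constitutive law.

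Our first result, Theorem \ref{thm1}, holds for all media satisfying a non-oscillation assumption, which allows corners, fractal interfaces and infinitely many inclusions. It says that the $L_p$-theory of laminates carries over to $b$ if and only if $b$ satisfies the hypothesis of \cite{DK} outside a set of scales of density zero. If this fails, the estimates fail for a scalar equation which is arbitrarily close to the heat equation, and whose law causes no trouble in any laminate. Theorem \ref{thm2} is the corresponding converse for $VMO_x$. Theorem \ref{thm3} gives a necessary condition for arbitrary measurable media.

The equation just mentioned has time-dependent complex coefficients. Our second result, Theorem \ref{thm4}, shows that neither feature is needed for composites with Lipschitz interfaces, however large the Lipschitz constants. If real symmetric scalar elliptic equations with piecewise constant coefficients admit $W^1_p$-estimates for all $p$, then the interfaces are flat on average over scales. Consequently, the estimates hold for all elliptic and parabolic systems of all orders in that composite.

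The main work is in the necessity. In Section \ref{sec5} the coefficients are switched on during a time interval of length $r^2$ in order to probe the medium at the scale $r$. A rigidity lemma shows that such a pulse can amplify the gradient unless the medium is a laminate. Elliptic equations offer no such way to select a scale. In Section \ref{sec7} we instead expand, in powers of the contrast, the logarithm of the determinant of the map which takes the gradient at a large scale to the gradient at a small one. After an anisotropic scaling, the second order term becomes a positive quadratic form in the slope of the interface. Expansions in the contrast are classical in the theory of composites \cite{Mi}, and the use of a complex parameter to bound growth from below goes back to Herman \cite{He}. The sufficiency rests on \cite{DK} and on the real variable method of Caffarelli--Peral \cite{CP} and Shen \cite{Sh}. Exponential integrability of a sum over scales is used for a related purpose by Lan \cite{La}.

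Section \ref{sec2} contains the statements for general media, and Section \ref{sec3} reduces $L_p$-estimates to reverse H\"older inequalities. Sections \ref{sec4} and \ref{sec5} prepare the two directions of the proofs, which are completed in Section \ref{sec6}. Lipschitz composites are treated in Section \ref{sec7}.

\section{Main results}\label{sec2}

We write $B_r(x)$ for a ball, $Q_r(t,x)=(t-r^{2m},t)\times B_r(x)$, and $(f)_E$ for the average of $f$ over $E$. The space $\cH^m_p$ consists of the functions $u$ on $\bR^{d+1}$ such that $u,\dots,D^mu\in L_p$ and $u_t$ is a sum of spatial derivatives of order at most $m$ of $L_p$ functions. All coefficients $a=(a_{\alpha\beta})$ are measurable and satisfy, for some $\delta>0$,
\begin{equation}\label{ell}
|a_{\alpha\beta}|\le\delta^{-1},\qquad
\Re\sum_{|\alpha|=|\beta|=m}(a_{\alpha\beta}\xi_\beta,\xi_\alpha)\ge\delta|\xi|^2,\quad \xi_\alpha\in\bC^n.
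\end{equation}
For $\lambda>0$ and $f_\alpha\in L_2(\bR^{d+1})$, the system
\begin{equation}\label{sys}
u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha
\end{equation}
has a unique solution in $\cH^m_2$. Put
$$
U=\sum_{|\alpha|\le m}\lambda^{\frac12-\frac{|\alpha|}{2m}}|D^\alpha u|,\qquad
F=\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}-\frac12}|f_\alpha|.
$$
We call $a$ \emph{regular} if for each $p\in(1,\infty)$ there are $N_p$ and $\lambda_p$ such that this solution satisfies
\begin{equation}\label{est}
\|U\|_{L_p}\le N_p\|F\|_{L_p}\qquad\text{whenever }\lambda\ge\lambda_p\text{ and } f_\alpha\in L_2\cap L_p.
\end{equation}
A family is \emph{uniformly regular} if $\delta,N_p,\lambda_p$ can be taken the same for all its members. By density and duality, regularity implies the unique solvability of \eqref{sys} in every $\cH^m_p$ for large $\lambda$, and bounded lower order terms can then be added. Regularity of an elliptic operator is defined in the same way on $\bR^d$.

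A \emph{medium} is a measurable function $b:\bR^d\to\bR^M$ with $|b|\le1$. It is a \emph{laminate} if it depends only on $x\cdot e$ for some unit vector $e$. A \emph{law} is a function $\Phi=(\Phi_{\alpha\beta}(t,y))$ of $t\in\bR$ and $y\in\bR^M$, $|y|\le1$, which satisfies \eqref{ell}, is measurable in $t$, and is continuous in $y$ uniformly in $t$. A law is \emph{admissible} if the coefficients $\Phi(t,\bar b(x))$, where $\bar b$ runs over all laminates, are uniformly regular.

We use two known results. For fixed $d,m,n,\delta$, the coefficients depending only on $x_1$ are uniformly regular \cite[Theorem 2.2]{DK}, and so are the coefficients depending only on $t$ \cite{DKa}. (The $\cH^m_p$ solutions found there agree with the $\cH^m_2$ solutions, by the method of continuity in $\cH^m_2\cap\cH^m_p$.) In particular, \emph{every time-independent law is admissible}. A second source of admissible laws is the family of scalar second order coefficients
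\begin{equation}\label{test}
a(t,x)=A(t)+\sum_{j=1}^M b_j(x)S_j(t),\qquad |A-I|+\sum_{j=1}^M|S_j|\le\eta\le\frac12,
\end{equation}
where $A$ is real symmetric, the $S_j$ are complex $d\times d$ matrices, and $|\cdot|$ is the operator norm. This law is admissible when the $S_j$ are skew-symmetric; see \cite{DKb} or Lemma \ref{lemskew}.

For a medium $b$, let
$$
\omega(x,r)=\inf_{\bar b\text{ laminate}}(|b-\bar b|)_{B_r(x)},\qquad
\omega_0(x,r)=\inf_{|c|\le1}(|b-c|)_{B_r(x)}.
$$
The assumption of \cite{DK} holds for $b$, with every value of its small parameter, exactly when $\sup_x\omega(x,r)\to0$ as $r\to0$. We say that a bounded function $\theta(x,r)\ge0$ \emph{vanishes on average} if
\begin{equation}\label{avg}
\lim_{L\to\infty}\ \sup_{x}\ \sup_{0<R\le1}\ \frac1L\sum_{k=0}^{L-1}\theta(x,2^{-k}R)=0.
\end{equation}
Equivalently, for each $\gamma>0$ the scales at which $\theta>\gamma$ have density zero, uniformly in the point and in the starting scale.

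\begin{assumption}[non-oscillation]\label{ass}
For each $\gamma>0$ there are $K,\sigma>0$ such that, for all $x\in\bR^d$ and $r,\eps\in(0,1]$,
$$
|\{y\in B_r(x):\omega_0(y,\eps r)>\gamma\}|\le K\eps^\sigma|B_r|.
$$
\end{assumption}

No smallness or flatness is involved here. The assumption holds for VMO functions, and for indicator functions of sets whose boundaries are uniformly porous. It also holds if $(|b(\cdot+h)-b|)_{B_r(x)}\le K(|h|/r)^\sigma$ for $|h|\le r\le1$, and it is preserved under sums and products.

\begin{theorem}\label{thm1}
Let $b$ satisfy Assumption \ref{ass} and let $\eta\in(0,1/2]$. The following are equivalent.

(i) The function $\omega$ vanishes on average.

(ii) For all $m,n$ and every admissible law $\Phi$, the coefficients $\Phi(t,b(x))$ are regular.

(iii) All coefficients \eqref{test} with skew-symmetric $S_j$ are regular.
\end{theorem}

If all laws are allowed, constants take the place of laminates.

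\begin{theorem}\label{thm2}
Let $b$ satisfy Assumption \ref{ass} and let $\eta\in(0,1/2]$. The following are equivalent.

(i) The function $\omega_0$ vanishes on average.

(ii) For all $m,n$ and every law $\Phi$, the coefficients $\Phi(t,b(x))$ are regular.

(iii) All coefficients \eqref{test} are regular.
\end{theorem}

Assumption \ref{ass} excludes homogenization. Fine periodic structures are far from laminates in the mean, yet they admit uniform $L_p$-estimates \cite{AL}. Once such structures are averaged out, the necessity holds with no assumption. Let $b^{(\rho)}(y)=(b)_{B_\rho(y)}$. Define $\omega^\eps(x,r)$ and $\omega_0^\eps(x,r)$ like $\omega(x,r)$ and $\omega_0(x,r)$, with $b^{(\eps r)}$ in place of $b$.

\begin{theorem}\label{thm3}
Let $b$ be any medium and let $\eps,\eta\in(0,1/2]$. If $\omega^\eps$ does not vanish on average, then there are coefficients \eqref{test} with skew-symmetric $S_j$ for which \eqref{est} fails for some $p>2$. If $\omega^\eps_0$ does not vanish on average, the same is true with general $S_j$.
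\end{theorem}

\begin{remark}
We do not know whether, for every medium satisfying Assumption \ref{ass}, the time-independent laws alone force condition (i) of Theorem \ref{thm1}. Theorem \ref{thm4} proves this for Lipschitz composites.
\end{remark}

\section{Some auxiliary estimates}\label{sec3}

We begin with three standard facts, valid for measurable coefficients. Let $u$ be a weak solution of $u_t+(-1)^m\cL u+\lambda u=0$ in $Q_R$, and let $r<R$. For $\lambda\ge0$ we have the Caccioppoli inequality
\begin{equation}\label{cacc}
\|U\|_{L_2(Q_r)}\le N(R-r)^{-m}\|u\|_{L_2(Q_R)};
\end{equation}
see the proof of \cite[Lemma 3.2]{DK}. Now let $\lambda=0$, and let $P(x)$ be the polynomial of degree less than $m$ with $(D^kP)_{Q_R}=(D^ku)_{Q_R}$ for $k<m$. By \cite[Lemma 3.3]{DK},
\begin{equation}\label{poin}
\|D^k(u-P)\|_{L_s(Q_R)}\le NR^{m-k}\|D^mu\|_{L_s(Q_R)},\qquad 1\le s<\infty.
\end{equation}
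Finally, when $\lambda=0$ and $R=2r$, the reverse H\"older inequality
\begin{equation}\label{RH}
(|D^mu|^q)_{Q_r}^{1/q}\le N(|D^mu|^2)_{Q_{2r}}^{1/2}
\end{equation}
holds with some $q=q(d,m,n,\delta)>2$; see \cite{Bo}. By a covering argument, the ratio $2$ of the radii can be replaced by any ratio greater than $1$. We say that $a$ has property (RH) if, for every $q<\infty$, \eqref{RH} holds for all such solutions on all cylinders with $r\le1$, with $N=N(q)$.

\begin{lemma}\label{lemboot}
Let $2\le s<s'<\infty$, $1/s-1/s'<1/(d+2m)$, and $r<R$. Suppose that $u_t+(-1)^m\cL u=\sum_{|\alpha|\le m}D^\alpha g_\alpha$ in $Q_R$ and $u,\dots,D^mu,g_\alpha\in L_s(Q_R)$. Then $D^ku\in L_{s'}(Q_r)$ for $k<m$. If in addition $g_\alpha\in L_{s'}(Q_R)$ for $|\alpha|=m$, and \eqref{est} holds with $p=s'$ and $\lambda=1$, then $D^mu\in L_{s'}(Q_r)$. Both assertions come with the corresponding estimates.
\end{lemma}

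\begin{proof}
Let $\cR=(\partial_t+(-\Delta)^m+1)^{-1}$. By the bounds for its kernel and Young's inequality, $D^k\cR$ maps $L_s$ to $L_{s'}$ and $L_2$ to $L_2$ when $k\le2m-1$. Let $\zeta$ be a cutoff function vanishing near the parabolic boundary of $Q_R$. All right-hand sides below are extended by zero for $t>0$, which does not affect the solutions for $t<0$. We have $\zeta u=\cR\sum_{|\alpha|\le m}D^\alpha h_\alpha$ with $h_\alpha\in L_s$. This gives the first assertion.

For the second, take $\zeta$ with a smaller support. By the Leibniz rule and the first assertion,
$$
(\partial_t+(-1)^m\cL+1)(\zeta u)=\sum_{|\alpha|\le m}D^\alpha\tilde h_\alpha,
$$
where the $\tilde h_\alpha$ have bounded supports, lie in $L_s$, and lie in $L_{s'}$ if $|\alpha|=m$. The function $w=\cR\sum_{|\alpha|<m}D^\alpha\tilde h_\alpha$ has derivatives up to order $m$ in $L_2\cap L_{s'}$. Hence $\zeta u-w$ solves \eqref{sys} with $\lambda=1$ and data in $L_2\cap L_{s'}$, and \eqref{est} applies.
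\end{proof}

\begin{lemma}\label{lemRH}
The estimate \eqref{est} holds for all $p\in(2,\infty)$ if and only if $a$ has property (RH). The constants in each statement are controlled by those in the other.
\end{lemma}

\begin{proof}
Assume \eqref{est}. By a covering argument, it is enough to prove \eqref{RH} for small $r$. After rescaling to $r=1$, \eqref{est} holds with $\lambda=1$ for any prescribed finite set of exponents. We subtract the polynomial in \eqref{poin} and apply Lemma \ref{lemboot} finitely many times.

Conversely, assume (RH) and let $\lambda\ge1$. We claim that if the $f_\alpha$ vanish in $Q_{4r}$, with any center and any $r>0$, then
\begin{equation}\label{RHU}
(U^q)^{1/q}_{Q_r}\le N(U^2)_{Q_{4r}}^{1/2}.
\end{equation}
Take the center at the origin. If $\lambda r^{2m}\le1$, then $e^{\lambda t}u$ solves the system with $\lambda=0$, and $e^{\lambda t}$ is comparable to $1$ on $Q_{2r}$. Thus \eqref{RH} and \eqref{poin} give \eqref{RHU}, even with $Q_{2r}$ on the right. If $\lambda r^{2m}>1$, we cover $Q_r$ by cylinders of radius $\rho=\frac12\lambda^{-1/(2m)}$ and get
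$$
(U^q)^{1/q}_{Q_r}\le N(r/\rho)^{m+d/2}(U^2)^{1/2}_{Q_{2r}}.
$$
Since $|u|\le\lambda^{-1/2}U$, each use of \eqref{cacc} between $Q_{2r}$ and $Q_{4r}$ gains a factor $N(\rho/r)^m$. Using it $d+1$ times proves the claim.

Shen's theorem \cite{Sh} (see \cite{AM} for spaces of homogeneous type) says the following. If a linear operator is bounded on $L_2$, and its output satisfies \eqref{RHU} whenever its input vanishes on $Q_{4r}$, then it is bounded on $L_p$ for $2<p<q$. This yields \eqref{est}.
\end{proof}

\begin{remark}\label{remell}
For $p<2$, \eqref{est} is equivalent to the estimate with the conjugate exponent for the adjoint coefficients $a_{\beta\alpha}^*(-t,x)$. If $a=a(x)$ is regular, so is the elliptic operator: apply \eqref{RHU} to time-independent solutions and use Shen's theorem in $\bR^d$. Conversely, a regular elliptic operator satisfies the elliptic version of (RH). The proof is the one above, with $\cR=((-\Delta)^m+1)^{-1}$.
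\end{remark}

The next lemma is a special case of the results of \cite{DKb}. We include a short proof.

\begin{lemma}\label{lemskew}
The law in \eqref{test} is admissible if the $S_j$ are skew-symmetric.
\end{lemma}

\begin{proof}
After a rotation we have $a=A(t)+S(t,x_1)$ with $S_{11}=0$. This class is invariant under scaling and adjoints, so it suffices to prove \eqref{RH} for $r=1$. Let $x'=(x_2,\dots,x_d)$ and normalize $(u)_{Q_2}=0$. By difference quotients, \eqref{cacc} and \eqref{poin}, each $v=D_{x'}^\alpha u$ is a solution, and $v,Dv$ are bounded in $L_{2,\rm loc}$ by $N\|Du\|_{L_2(Q_2)}$. Moreover,
$$
v_t-\Div(ADv)=D_1\Big(\sum_{j\ge2}S_{1j}D_jv\Big)+\sum_{i\ge2}\sum_jS_{ij}D_iD_jv.
$$
Suppose that $v,Dv\in L_{s,\rm loc}$ for all $\alpha$. The first part of Lemma \ref{lemboot} gives $v\in L_{s',\rm loc}$ for all $\alpha$. The second part, with the coefficients $A(t)$, then gives $Dv\in L_{s',\rm loc}$. Any $q$ is reached in finitely many steps.
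\end{proof}

\section{Media which are layered at most scales}\label{sec4}

Throughout this section Assumption \ref{ass} is in force.

\begin{lemma}\label{lemcount}
Let $\theta$ be $\omega$ or $\omega_0$, and suppose that it vanishes on average. For $\gamma>0$ and $R\le1$ put
$\cN(y)=\#\{k\ge0:\theta(y,2^{-k}R)>\gamma\}$.
Then for every $\tau>1$ the averages $(\tau^{\cN})_{B_R(x)}$ are bounded uniformly in $x$ and $R$.
\end{lemma}

\begin{proof}
Let $l(y)$ be the smallest $l\ge0$ such that $\theta(y,2^{-k}R)\le\gamma$ for all $k\ge l$. Since $\theta\le\omega_0$, Assumption \ref{ass} gives
$$
|\{y\in B_R(x):l(y)>l\}|\le N2^{-\sigma l}|B_R|.
$$
By \eqref{avg}, for each $\eps>0$ we have $\cN(y)\le\eps l(y)+N_\eps$. Choose $\eps$ so that $\tau^\eps<2^\sigma$.
\end{proof}

\begin{proposition}\label{propsuff}
Suppose that $\omega$ vanishes on average and $\Phi$ is an admissible law, or that $\omega_0$ vanishes on average and $\Phi$ is any law. Then $a=\Phi(t,b(x))$ has property (RH).
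\end{proposition}

\begin{proof}
We treat the first case. In the second, laminates are replaced by constants.

Let $C$ be a parabolic dyadic cube with side $2^{-l}$ in $x$ and $2^{-2ml}$ in $t$, and let $(t_C,x_C)$ be the center of its top face. Put $\rho_C=16d\,2^{-l}$ and $C^*=Q_{\rho_C}(t_C,x_C)$. If $C'$ is a proper dyadic subcube of $C$, then $(C')^*\subset Q_{3\rho_C/4}(t_C,x_C)$.

Fix $p>2$, a cube $C_0$ with $2\rho_{C_0}\le1$, and a solution $u$ of the homogeneous system in $C_0^*$. Set $\se(C)=(|D^mu|^2)_{C^*}^{1/2}$. By a covering argument, it suffices to show that
\begin{equation}\label{goal}
(|D^mu|^p)_{C_0}^{1/p}\le N\se(C_0).
\end{equation}
If $C'$ is a child of $C$, then $\se(C')\le\kappa_0\se(C)$ with $\kappa_0=2^{m+d/2}$. Let $q=2p+1$, and let $\kappa>1$ and $\gamma>0$ be chosen below.

Call $C$ \emph{good} if $\omega(x_C,\rho_C)\le\gamma$, and \emph{bad} otherwise. The \emph{successors} of a bad cube are its children. The successors of a good cube $C$ are the maximal dyadic cubes $C'\subset C$ with $\se(C')>\kappa\se(C)$. They satisfy $\se(C')\le\kappa_0\kappa\se(C)$, and $|D^mu|\le\kappa\se(C)$ almost everywhere in the rest of $C$.

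Let $C$ be good. Choose a laminate $\bar b$ with $(|b-\bar b|)_{B_{\rho_C}(x_C)}\le2\gamma$, and put $\bar a=\Phi(t,\bar b(x))$. Let $v$ solve the homogeneous system with coefficients $\bar a$ in $Q_{7\rho_C/8}(t_C,x_C)$, with the same initial and Dirichlet data as $u$. Then $w=u-v$ has zero data, and its right-hand side is $(-1)^m\sum D^\alpha((\bar a_{\alpha\beta}-a_{\alpha\beta})D^\beta u)$. We use the energy inequality, H\"older's inequality, \eqref{RH} for $u$ with an exponent slightly above $2$, and property (RH) for $\bar a$. With $Q=Q_{3\rho_C/4}(t_C,x_C)$ this gives
$$
(|D^mw|^2)_Q\le\varpi(\gamma)\se(C)^2,\qquad (|D^mv|^q)_Q\le N\se(C)^q.
$$
Here $\varpi$ does not depend on $C$, and $\varpi(\gamma)\to0$ as $\gamma\to0$ by the continuity of $\Phi$. On each successor of $C$, the maximal function of $1_Q|D^mv|^2$ or of $1_Q|D^mw|^2$ exceeds $\kappa^2\se(C)^2/4$. Take $\gamma$ with $\varpi(\gamma)\le\kappa^{-q}$. By the maximal function theorem, the successors then have total measure at most $N_*\kappa^{-q}|C|$, with $N_*$ independent of $\kappa$. We fix $\kappa$ so that
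\begin{equation}\label{kappa}
N_*\kappa^{-q}(\kappa_0\kappa)^{2p}\le1/2.
\end{equation}

Consider the tree consisting of $C_0$, its successors, their successors, and so on. Let $g(X)$ and $h(X)$ be the numbers of good and of bad cubes of this tree which contain $X=(t,y)$. Then $|\{g>j\}|\le(N_*\kappa^{-q})^j|C_0|$. If $X$ lies in a bad cube $C$, then $\omega(y,2\rho_C)>2^{-d}\gamma$. Hence $h(X)\le\cN(y)$, where $\cN$ is defined with $2^{-d}\gamma$ and $R=2\rho_{C_0}$. In particular, for almost every $X$ the chain of cubes is finite and ends at a good cube, so that
$$
|D^mu(X)|\le(\kappa_0\kappa)^{g(X)}\kappa_0^{h(X)}\se(C_0).
$$
The average of $(\kappa_0\kappa)^{2pg}$ over $C_0$ is bounded by \eqref{kappa}, and that of $\kappa_0^{2ph}$ by Lemma \ref{lemcount}. The Cauchy--Schwarz inequality gives \eqref{goal}.
\end{proof}

\section{Amplification of the gradient}\label{sec5}

Two cases are treated together. In the \emph{skew case}, $\cJ$ is the space of real skew-symmetric $d\times d$ matrices. In the \emph{general case}, $\cJ$ is the space of all real $d\times d$ matrices. Assumption \ref{ass} is not used in this section.

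\subsection{A rigidity lemma}
For a real symmetric positive definite matrix $C$, let $G_C$ be the convolution operator with symbol $e^{-C\xi\cdot\xi}$. Given a medium $b$ and $P\in\bC^d$, define
\begin{equation}\label{words}
w_0=P\cdot x,\qquad v_k=\Div(b_{j_k}J_kDw_{k-1}),\qquad w_k=G_{C_k}v_k,\qquad k=1,2,3,
\end{equation}
where $1\le j_k\le M$, $J_k\in\cJ$, and the $C_k$ are positive definite. The functions $w_1,w_2,w_3$ are bounded with all their derivatives, and they extend to entire functions.

\begin{lemma}\label{lemrig}
Let $P\ne0$. Suppose that $Dw_k(0)=0$ for $k=1,2,3$ and all choices of $j_i,J_i,C_i$. Then $b$ is a laminate. In the general case, $b$ is constant.
\end{lemma}

\begin{proof}
Differentiating $w_k$ with respect to the entries of $C_k$ produces all its spatial derivatives of even order. Hence all derivatives of $w_k$ of odd order vanish at $0$, and $w_k$ is even. Letting $C_k\to0$, we see that $v_k$ is even. Split $b=b^++b^-$ into its even and odd parts. The odd parts of $v_1$, $v_2$ and $v_3$ vanish, that is,
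\begin{equation}\label{par}
JP\cdot Db_j^+=0,\qquad \Div(b_j^-JDw)=0
\end{equation}
for all $j$, all $J\in\cJ$, and every function $w$ of the form $w_1$ or $w_2$.

Consider the skew case. Let $e$ be a unit vector in the direction of $\Re P$ or $\Im P$, whichever is nonzero. The vectors $Je$ fill $e^\perp$, so $b^+=\beta(x\cdot e)$ for some $\beta$. If every $v_1$ vanishes, the same reasoning applies to $b$ itself, and we are done. So assume that some $v_1$ is nonzero. Then $b^-\ne0$. The corresponding $w_1$ is not constant, because the divergence of a bounded field cannot be a nonzero constant.

Let $w$ be as in \eqref{par}. For $\zeta\in C_0^\infty$, consider the compactly supported distribution $\varphi=\Div(b_j^-JD\zeta)$. By \eqref{par} and skew-symmetry, $\langle\varphi,w\rangle=0$. Differentiating in the last matrix $C_k$, we get $\langle\varphi,D^\alpha w\rangle=0$ for even $|\alpha|$. By analyticity,
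$$
\langle\varphi,w(\cdot+y)+w(\cdot-y)\rangle=0\qquad\text{for all }y.
$$
Since $w$ is even, this says that $(\hat\varphi(\xi)+\hat\varphi(-\xi))\hat w=0$. Thus $\langle\varphi,\cos(\xi\cdot x)\rangle=0$ for $\xi\in\supp\hat w$. As $\zeta$ is arbitrary,
$$
J\xi\cdot D\big(b_j^-\sin(\xi\cdot x)\big)=0\qquad\text{for all }j\text{ and }J.
$$
Therefore $b^-$ depends only on $x\cdot\xi$, for every nonzero $\xi\in\supp\hat w$.

Such a $\xi$ exists for our nonconstant $w_1$. Let $e'=\xi/|\xi|$. The function $b^-$ is not constant, so it cannot be a laminate in two different directions. It follows that every $\hat w_1$ and $\hat w_2$ is supported in $\bR e'$. Being bounded, every $w_1$ and $w_2$ depends only on $x\cdot e'$, and hence so does every $v_2$. Write our $w_1$ as $\psi(x\cdot e')$. By \eqref{par}, the corresponding $v_2$ is
$$
v_2=\Div(b_j^+JDw_1)=(Je'\cdot e)\,\beta_j'(x\cdot e)\,\psi'(x\cdot e').
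$$
If $e\ne\pm e'$, choose $J$ with $Je'\cdot e\ne0$. Then $\beta_j'$ must be constant, and so the bounded function $\beta_j$ is constant. In either case, $b$ depends only on $x\cdot e'$.

In the general case, we already know that $b$ depends only on some $x\cdot e$, and \eqref{par} shows that $b^+$ is constant. Suppose that $b_j^-=\beta(x\cdot e)\ne0$ for some $j$. Then some $w_1=\psi(x\cdot e)$ is nonconstant. By \eqref{par} with $J=I$, the product $\beta\psi'$ is constant. It is zero, because $\beta$ is bounded and $\psi'(0)=0$. The zeros of $\psi'$ are isolated, so $\beta=0$, a contradiction.
\end{proof}

\subsection{One scale}
Let $|a-I|\le1/2$ and consider the Cauchy problem
\begin{equation}\label{cauchy}
u_t=\Div(aDu)\quad\text{for }-2<t<0,\qquad u(-2,\cdot)=u^0,
\end{equation}
where $u^0$ is smooth and $[u^0]:=\sup_x|Du^0(x)|/(1+|x|)<\infty$. Apply the energy inequality to $u-u^0$ with the weights $e^{-|x-y|}$, $y\in\bR^d$. It gives a unique solution of polynomial growth, and
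\begin{equation}\label{energy}
\sup_t\|u(t,\cdot)-u^0\|_{L_2(B_1(y))}+\|Du\|_{L_2((-2,0)\times B_1(y))}\le N(d)[u^0](1+|y|).
\end{equation}

Fix $\eta\in(0,1/2]$. A \emph{pulse} is a choice of $A$ and $S_j$ in \eqref{test} such that $S_j(t)\in\cJ+i\cJ$, and $A=I$, $S_j=0$ for $t\notin[-2,-1]$. For a pulse, $u$ solves the heat equation when $t>-1$. Hence \eqref{energy} implies
\begin{equation}\label{smooth}
\sum_{k=1}^3|D^ku(t,x)|\le N_0[u^0](1+|x|),\qquad -\tfrac12\le t\le0,\quad N_0=N_0(d).
\end{equation}

\begin{lemma}\label{lempulse}
Let $\cK$ be a weak-$*$ compact set of media. In the skew case assume that $\cK$ contains no laminate, and in the general case that it contains no constant. Then there is $c>0$ with the following property. For all $b\in\cK$ and $P\in\bC^d$ there is a pulse for which the solution of \eqref{cauchy} with $u^0=P\cdot x$ satisfies
$$
|Du(0,0)|\ge(1+c)|P|.
$$
\end{lemma}

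\begin{proof}
We may assume that $|P|=1$. A \emph{scheme} consists of the following data: an integer $k\in\{1,2,3\}$; disjoint closed intervals $I_1<\dots<I_k$ in $[-2,-1]$; indices $j_i$ and matrices $J_i\in\cJ$ with $|J_i|\le1$; and a real symmetric $A(t)$ with $|A-I|\le\frac\eta2 1_{[-2,-1]}$. For $z\in\bC^k$ with $|z_i|\le\eta/2$, the coefficients
$$
a=A(t)+\sum_{i=1}^kz_i1_{I_i}(t)b_{j_i}(x)J_i
$$
come from a pulse. The vector $Du(0,0)$ is holomorphic in $z$ and equals $P$ at $z=0$. By Duhamel's formula and the ordering of the intervals, the coefficient of $z_1\cdots z_k$ in its Taylor series is
$$
\Xi(b,P)=\int_{I_1\times\dots\times I_k}Dw_k(0)\,dt_1\cdots dt_k.
$$
Here $w_k$ is given by \eqref{words} with $C_i=\int_{t_i}^{t_{i+1}}A(t)\,dt$ and $t_{k+1}=0$. Parseval's identity on the torus $|z_i|=\eta/2$ shows that
\begin{equation}\label{pars}
\max_z|Du(0,0)|^2\ge1+(\eta/2)^{2k}|\Xi(b,P)|^2.
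\end{equation}

For a fixed scheme, $\Xi$ is continuous on the compact set $\cK\times\{|P|=1\}$. Indeed, the $C_i$ stay in a compact set of positive definite matrices, and $Dw_i$ is the convolution of $b_{j_i}J_iDw_{i-1}$ with an integrable kernel. By induction, weak-$*$ convergence of $b$ and convergence of $P$ imply bounded pointwise convergence of each $Dw_i$.

Suppose that $\Xi(b,P)=0$ for some $(b,P)$ and all schemes. Shrinking the intervals to points $t_1<\dots<t_k$ of $(-2,-1)$, we get $Dw_k(0)=0$. As $A$ varies, $(C_1,\dots,C_k)$ covers an open set. Since $Dw_k(0)$ is real analytic in the $C_i$, it vanishes for all positive definite $C_i$. This contradicts Lemma \ref{lemrig}. Hence at each $(b,P)$ some scheme has $\Xi\ne0$, and the lemma follows from \eqref{pars} and compactness.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
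We treat $\omega^\eps$, using the skew case. The proof for $\omega_0^\eps$ is the same, using the general case.

Since \eqref{avg} fails, there are $\gamma>0$, $L_\nu\to\infty$, points $x_\nu$ and radii $R_\nu\le1$ such that $\omega^\eps(x_\nu,2^{-k}R_\nu)\ge\gamma$ for at least $\gamma L_\nu$ values of $k\in[0,L_\nu)$. Let $\cK$ be the weak-$*$ closure of
$$
\{b(x+r\,\cdot):\omega^\eps(x,r)\ge\gamma\}.
$$
The map $\tilde b\mapsto\tilde b^{(\eps)}$ takes laminates to laminates, and it is continuous from the weak-$*$ topology on media to $L_1(B_1)$. Thus $\cK$ contains no laminate. Let $c$ be given by Lemma \ref{lempulse}, and let $\rho\in(0,1/2]$ be chosen below, depending only on $c$ and $d$.

Fix $\nu$ and translate $x_\nu$ to the origin. Among the above radii we select $r_1>\dots>r_l$ with $r_{i+1}\le\rho r_i$ and $l\ge c_1L_\nu$, where $c_1=c_1(\gamma,\rho)>0$. Put $r_{l+1}=\rho r_l$. We shall place a rescaled pulse on each of the disjoint intervals $[-2r_i^2,-r_i^2]$. Let $u_i$ be the solution which equals $e_1\cdot x$ at $t=-2r_1^2$ when only the first $i$ pulses are present, and let $P_i=Du_i(0,0)$. We claim that the pulses can be chosen so that
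\begin{equation}\label{ind}
|P_i|\ge\Big(1+\frac c2\Big)^i,\qquad
|Du_i(t,x)-P_i|\le N_1\rho|P_i|\Big(1+\frac{|x|}{r_{i+1}}\Big)
\end{equation}
for $-2r_{i+1}^2\le t\le0$ and all $x$, where $N_1=N_1(d)$.

This is trivial for $i=0$. Assume it for $i-1$, and rescale so that $r_i=1$. The rescaled medium belongs to $\cK$. Take the pulse which Lemma \ref{lempulse} provides for $P_{i-1}$. We have
$$
u_i(-2,x)=u_{i-1}(-2,x)=P_{i-1}\cdot x+\tilde u(x),\qquad[\tilde u]\le N_1\rho|P_{i-1}|.
$$
We require that $N_1\rho\le1/4$ and $N_0N_1\rho\le c/2$. Then linearity and \eqref{smooth} give $|P_i|\ge(1+c/2)|P_{i-1}|$. Moreover $[u_i(-2,\cdot)]\le2|P_i|$, so \eqref{smooth} and the heat equation give
$$
|Du_i(t,x)-P_i|\le N(d)|P_i|(|x|+|t|),\qquad-\tfrac12\le t\le0.
$$
We take this $N(d)$ as $N_1$. Since $r_{i+1}\le\rho$ and $2\rho^2\le\rho$, \eqref{ind} follows.

By \eqref{ind}, $|Du_l|\ge\frac12(1+c/2)^l$ on $Q_{\rho r_l}\subset Q_{r_1/2}$. By \eqref{energy}, $(|Du_l|^2)_{Q_{r_1}}\le N(d)$. As $r_l\ge2^{-L_\nu}r_1$, we obtain
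\begin{equation}\label{blow}
\frac{(|Du_l|^q)^{1/q}_{Q_{r_1/2}}}{(|Du_l|^2)^{1/2}_{Q_{r_1}}}\ge N^{-1}\Big(1+\frac c2\Big)^{c_1L_\nu}\big(\rho2^{-L_\nu}\big)^{(d+2)/q}.
\end{equation}
Now shift the $\nu$th group of pulses to the time interval $[3\nu-2,3\nu]$. Together the groups define a single coefficient of the form \eqref{test}. For large $q$, the right-hand side of \eqref{blow} tends to infinity with $\nu$. Hence (RH) fails, and Lemma \ref{lemRH} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The adjoint of a law is a law, and it is admissible if the original one is. Thus (i) implies (ii) by Proposition \ref{propsuff}, Lemma \ref{lemRH} and Remark \ref{remell}. That (ii) implies (iii) follows from Lemma \ref{lemskew} for Theorem \ref{thm1}, and is obvious for Theorem \ref{thm2}.

Assume (iii). By Theorem \ref{thm3}, $\omega^\eps$, respectively $\omega_0^\eps$, vanishes on average for each $\eps$. It remains to show that $(|b-b^{(\eps r)}|)_{B_r(x)}\to0$ as $\eps\to0$, uniformly in $x$ and $r\le1$. We have $(|b-b^{(\rho)}|)_{B_\rho(z)}\le N\omega_0(z,2\rho)$. Take $\rho=\eps r$, integrate over $z\in B_{2r}(x)$, and use Assumption \ref{ass}. For every $\gamma>0$ this gives
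$$
(|b-b^{(\eps r)}|)_{B_r(x)}\le N(d)\big(\gamma+K(2\eps)^\sigma\big),
$$
which proves (i).
\end{proof}

\section{Elliptic equations in Lipschitz composites}\label{sec7}

Let $\Omega_1,\dots,\Omega_M$ be disjoint open sets which cover $\bR^d$ up to a null set. Assume that each $\partial\Omega_j$ is compact, and that near each boundary point $\Omega_j$ is, in suitable coordinates, the epigraph of a Lipschitz function. The medium $b=(1_{\Omega_1},\dots,1_{\Omega_M})$ satisfies Assumption \ref{ass} with $\sigma=1$. For $x\in\partial\Omega_j$ we measure flatness by
$$
\theta_j(x,r)=\inf_{|e|=1}\frac1{|B_r|}\int_{B_r(x)}\big|1_{\Omega_j}(y)-1_{\{(y-x)\cdot e>0\}}\big|\,dy.
$$

\begin{theorem}\label{thm4}
The following are equivalent.

(i) Each $\theta_j$ vanishes on average, the supremum in \eqref{avg} being taken over $x\in\partial\Omega_j$.

(ii) The coefficients $\Phi(t,b(x))$ are regular for every admissible law. In particular, all elliptic and parabolic systems of any order whose coefficients are constant on each $\Omega_j$ are regular.

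(iii) For all real symmetric positive definite matrices $A_1,\dots,A_M$, the scalar elliptic operator $\Div\big(\sum_j1_{\Omega_j}A_jDu\big)$ is regular.
\end{theorem}

\begin{remark}
Let $d=2$, $0\ne\varphi\in C_0^\infty((1,2))$, and let $Z$ be a set of positive integers. Consider an interface which is smooth away from the origin, and near the origin is the graph of $\sum_{k\in Z}2^{-k}\varphi(2^ks)$. Then (i) holds if and only if $Z$ has upper Banach density zero. If $Z$ is the set of squares, we obtain all $L_p$-estimates, no matter how large $\varphi$ is, although $\sup_x\omega(x,r)\not\to0$. If $Z$ is an infinite arithmetic progression, (iii) fails, no matter how small $\varphi$ is.
\end{remark}

We say that a sequence of sets $E_\nu\subset\bR^d$ has \emph{property (H)} if the following holds for every invertible matrix $\Lambda$, all real symmetric positive definite $A_\pm$, and every $\eps>0$. Let $a_\nu=A_+$ on $\Lambda^{-1}E_\nu$ and $a_\nu=A_-$ elsewhere. Then there is $N$ such that, for all large $\nu$, all $0<r<R\le1$ and all solutions of $\Div(a_\nu Du)=0$ in $B_R$,
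\begin{equation}\label{morrey}
(|Du|^2)_{B_r}^{1/2}\le N(R/r)^\eps(|Du|^2)_{B_R}^{1/2}.
\end{equation}
A single set has property (H) if the constant sequence does. For a function $\phi$ on $\bR^{d-1}$ we write $E_\phi=\{x:x_d>\phi(x_1,\dots,x_{d-1})\}$.

\subsection{A determinant inequality}
Let $T=-D\Delta^{-1}\Div$, acting on vector fields, and column by column on matrix fields. It has norm $1$ on $L_2$. Away from the origin, its kernel is smooth and homogeneous of degree $-d$. If $Y$ vanishes near $0$, we put $\ell(Y)=TY(0)$ and $T_0Y=TY-\ell(Y)$. Let $\|Y\|_j^2$ be the average of $|Y|^2$ over the annulus $\{2^{-j-1}<|x|<2^{-j}\}$. If $Y$ is supported in the $k$th annulus, then $|\ell(Y)|\le N\|Y\|_k$ and
\begin{equation}\label{kern}
\|TY\|_j\le N2^{j-k}\|Y\|_k\quad(j\le k),\qquad
\|T_0Y\|_j\le N2^{k-j}\|Y\|_k\quad(j\ge k).
\end{equation}

Fix a real symmetric matrix $H$. For scalar functions $f,f'$ define
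$$
\cB(f,f')=\tr\big[\ell(fH\,T(f'H))+\ell(f'H\,T(fH))-\ell(fH)\ell(f'H)\big].
$$
This form is symmetric, and it equals $\tr[\ell(fH\,T_0(f'H))+\ell(f'H\,T(fH))]$. If $f$ and $f'$ are supported in the $j$th and $k$th annuli with $j\ge k$, then \eqref{kern} gives $|\cB(f,f')|\le N2^{k-j}\|f\|_j\|f'\|_k$. Hence $\ell$ and $\cB$ extend to functions with $\sum_j\|f\|_j<\infty$, and for $|f|,|f'|\le1$,
\begin{equation}\label{cont}
|\ell(fH)-\ell(f'H)|+|\cB(f,f)-\cB(f',f')|\le N\sum_j\|f-f'\|_j.
\end{equation}

\begin{lemma}\label{lemdet}
Let $E_\nu$ have property (H), let $L_\nu\to\infty$ be integers, and let $\Lambda$ be invertible. Let $f_\nu$ be the indicator function of $\Lambda^{-1}E_\nu\cap\{2^{-L_\nu}<|x|<1\}$. Then
\begin{equation}\label{det}
\lim_{\nu\to\infty}L_\nu^{-1}\tr\ell(f_\nu H)=0,\qquad\limsup_{\nu\to\infty}L_\nu^{-1}\cB(f_\nu,f_\nu)\le0.
\end{equation}
\end{lemma}

\begin{proof}
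We often drop the index $\nu$, and we put $r=2^{-L}$. For $z\in\bC$ with $|z||H|\le1/2$, the Neumann series solves $Y=I+zT(fHY)$, with $\|Y-I\|_{L_2}\le N$. The columns of $Y$ are gradients of solutions of $\Div((I+zfH)Du)=0$, so $Y$ is harmonic in $B_r$. The matrix
$$
g(z)=Y(0)=I+z\ell(fHY)
$$
is holomorphic in $z$, and $|g(z)|\le N2^{dL/2}$.

There is $z_0>0$, independent of $\nu$, such that $g(z)$ is invertible for $|z|<z_0$. Indeed, if $g(z)P=0$, then $YP=zT_0(fHYP)$. By \eqref{kern} and the bound for $\ell$, the operator $T_0$ is bounded in the norm $\sup_j2^{j/2}\|\cdot\|_j$. For small $z$ this forces $fYP=0$, and then $P=g(z)P=0$.

Hence $h_\nu=L_\nu^{-1}\log\det g$ is holomorphic in $\{|z|<z_0\}$, with $h_\nu(0)=0$ and $\Re h_\nu\le N$. By the Borel--Carath\'eodory inequality, $\{h_\nu\}$ is locally bounded. These functions are real for real $z$. Expanding $\log\det g=\tr\log g$, we find
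$$
h_\nu'(0)=L_\nu^{-1}\tr\ell(f_\nu H),\qquad h_\nu''(0)=L_\nu^{-1}\cB(f_\nu,f_\nu).
$$

Now let $z$ be real. Define $\tilde Y$ like $Y$, with the indicator function $\tilde f$ of $\Lambda^{-1}E_\nu\cap B_1$ in place of $f$. By \eqref{morrey}, $(|\tilde Y|^2)_{B_r}^{1/2}\le N2^{\eps L}$. Since
$$
Y-\tilde Y=zT(fH(Y-\tilde Y))-zT(1_{B_r}\tilde fH\tilde Y),
$$
we have $\|Y-\tilde Y\|_{L_2}\le N\|\tilde Y\|_{L_2(B_r)}$. The mean value property gives $|g(z)|\le N2^{\eps L}$. As $\eps$ is arbitrary, $\limsup_\nu h_\nu(z)\le0$.

Thus every subsequential limit $h$ of $h_\nu$ attains its maximum over $(-z_0,z_0)$ at $0$. Therefore $h'(0)=0$ and $h''(0)\le0$, which proves \eqref{det}.
\end{proof}

\subsection{Flatness along lines}

\begin{lemma}\label{lemline}
Let $\phi_\nu$ be $K$-Lipschitz functions with $\phi_\nu(0)=0$, such that $E_{\phi_\nu}$ has property (H). Let $L_\nu\to\infty$, let $e\in\bR^{d-1}$ be a unit vector, and put $g_\nu(s)=\phi_\nu(se)/s$. Then
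$$
\cE_\nu:=\iint_{2^{-L_\nu}<|s|,|s'|<1/2}\frac{|g_\nu(s)-g_\nu(s')|^2}{|s-s'|^2}\,ds\,ds'=o(L_\nu).
$$
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$. Below, $N$ does not depend on $\kappa$ or $\nu$.

\emph{Step 1: reduction to the plane.} Write $x=(y,x'')$ with $y=(x_1,x_2)$, and let $\iota$ be an isometry of $\bR^{d-2}$ onto $e^\perp\subset\bR^{d-1}$. We apply Lemma \ref{lemdet} with $\Lambda x=(x_1e+\tau\iota x'',\,x_2/\kappa)$, $\tau>0$. Then
$$
\Lambda^{-1}E_{\phi_\nu}=\{x_2>\kappa\phi_\nu(x_1e+\tau\iota x'')\}.
$$
Replacing $\tau$ by $0$ changes the indicator function of this set by at most $N\tau^{1/2}$ in each norm $\|\cdot\|_j$. By \eqref{cont}, \eqref{det} remains true for $\tau=0$. Next we replace the truncation $2^{-L_\nu}<|x|<1$ by $2^{-L_\nu}<|y|<1$. By \eqref{cont} this costs only $O(1)$, because $\|1_{\{|y|<\rho\}}\|_j\le N2^j\rho$.

The resulting function $f_\nu$ depends only on $y$. It is the indicator function of
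$$
\cD=\{y\in\bR^2:x_2>\kappa\phi_\nu(x_1e),\ 2^{-L_\nu}<|y|<1\}.
$$
Take $H$ supported in the upper left $2\times2$ block. The integral in $x''$ of that block of the kernel of $T$ is the kernel of the planar operator $T$. So \eqref{det} holds in $\bR^2$ for $f=1_{\cD}$.

\emph{Step 2: a formula for $\cB$.} Put $\zeta=x_1+ix_2$, and identify a real vector $P$ with $P_1-iP_2$. Then $TY=-\frac12(Y+\cS\bar Y)$, where $\cS=\partial\bar\partial^{-1}$ is the Beurling transform, with kernel $-1/(\pi\zeta^2)$. For $\mu\in\bC$, the map $HP=\overline{\mu P}$ is symmetric. We find
\begin{gather*}
\ell(fH)P=-\tfrac\mu2\cS f(0)P,\\
\ell(fH\,T(fH))P=\tfrac{\mu^2}4\cS(f\cS f)(0)P+\tfrac{|\mu|^2}4\cS(f^2)(0)\bar P.
\end{gather*}
The real trace of $P\mapsto cP+c'\bar P$ is $2\Re c$. Hence
$$
\tr\ell(fH)=\frac1\pi\Re\Big(\mu\int_{\cD}\zeta^{-2}\Big),\qquad\cB(f,f)=\Re(\mu^2\cI),
$$
where $\cI=\cS(f\cS f)(0)-\frac12(\cS f(0))^2$. Taking $\mu=1$ and then $\mu=i$ in \eqref{det}, we get
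\begin{equation}\label{two}
\Re\int_{\cD}\zeta^{-2}=o(L_\nu),\qquad-\Re\cI\le o(L_\nu).
\end{equation}

Symmetrize the double integral defining $\cI$ and use
$$
\frac1{\zeta^2}+\frac1{w^2}-\frac{(\zeta-w)^2}{\zeta^2w^2}=\frac2{\zeta w}.
$$
With $h(\zeta)=\bar\zeta/\zeta$, so that $\bar\partial h=1/\zeta$, this gives
$$
\cI=-\frac1\pi\int_{\cD}\bar\partial h\ \cS(1_{\cD}\bar\partial h).
$$
Differentiating the Cauchy--Pompeiu formula, we have in $\cD$
$$
\cS(1_{\cD}\bar\partial h)(\zeta)=\partial h(\zeta)-\frac1{2\pi i}\int_{\partial\cD}\frac{h(w)-h(\zeta)}{(w-\zeta)^2}\,dw.
$$
Multiplied by $\bar\partial h(\zeta)$, the last integrand becomes $-\frac12\bar\partial_\zeta$ of the bounded function $(h(w)-h(\zeta))^2/(w-\zeta)^2$. By Fubini's and Green's theorems,
\begin{equation}\label{formula}
\cI=\frac1\pi\int_{\cD}\frac{\bar\zeta}{\zeta^3}+\frac1{8\pi^2}\int_{\partial\cD}\int_{\partial\cD}\frac{(h(\zeta)-h(w))^2}{(\zeta-w)^2}\,d\zeta\,dw.
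\end{equation}

\emph{Step 3: small slopes.} Each circle $|\zeta|=\rho$ with $2^{-L_\nu}<\rho<1$ meets $\cD$ in an arc $\vartheta_+<\vartheta<\pi+\vartheta_-$, where $|\vartheta_\pm|\le K\kappa$. The integral of $\cos4\vartheta-\cos2\vartheta$ over such an arc is $O(\kappa^3)$. By \eqref{two},
\begin{equation}\label{area}
\Re\int_{\cD}\frac{\bar\zeta}{\zeta^3}\le N\kappa^3L_\nu+o(L_\nu).
\end{equation}
The integrand of the double integral in \eqref{formula} is bounded by $N/\max(|\zeta|,|w|)^2$. So the terms involving the two circular arcs of $\partial\cD$ contribute $O(1)$. The rest of $\partial\cD$ is parametrized by $\zeta(s)=s+i\kappa\phi_\nu(se)$, with $s$ increasing, and there $h=\exp(-2i\arctan(\kappa g_\nu(s)))$. For $\zeta=\zeta(s)$ and $w=\zeta(s')$ we therefore have
$$
\frac{(h(\zeta)-h(w))^2}{(\zeta-w)^2}\,d\zeta\,dw=-4\kappa^2(1+O(\kappa))\frac{|g_\nu(s)-g_\nu(s')|^2}{|s-s'|^2}\,ds\,ds'.
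$$
For small $\kappa$, \eqref{two}, \eqref{formula} and \eqref{area} now give $\kappa^2\cE_\nu\le N\kappa^3L_\nu+o(L_\nu)$. Thus $\limsup_\nu\cE_\nu/L_\nu\le N\kappa$, and we let $\kappa\to0$.
\end{proof}

\subsection{Cones}

\begin{lemma}\label{lemcone}
Let $\phi$ be Lipschitz, with $\phi(s\xi)=s\phi(\xi)$ for all $s\in\bR$ and $\xi\in\bR^{d-1}$. If $E=E_\phi$ has property (H), then $\phi$ is linear.
\end{lemma}

\begin{proof}
Let $\Lambda$ be invertible and $\tau>0$. Put $\sigma=1$ on $\Lambda^{-1}E$ and $\sigma=\tau$ elsewhere. Write the first nonzero eigenvalue of $-\sigma^{-1}\Div(\sigma\nabla)$ on the unit sphere as $\mu(\mu+d-2)$ with $\mu>0$, and let $\psi$ be an eigenfunction. Then $|x|^\mu\psi(x/|x|)$ is a weak solution of $\Div(\sigma Du)=0$. By \eqref{morrey}, $\mu\ge1$, so the eigenvalue is at least $d-1$. Let $\Gamma$ be the standard Gaussian measure. Passing to polar coordinates, we obtain
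\begin{equation}\label{gauss}
\int\sigma W^2\,d\Gamma\le\int\sigma|DW|^2\,d\Gamma
\end{equation}
for every real Lipschitz function $W$ which is positively homogeneous of degree one and satisfies $\int\sigma W\,d\Gamma=0$.

Suppose that $\phi$ is not linear. Being odd, it is not subadditive. So there are $v,w\in E$ with $v+w\notin\bar E$, and also $-v\notin\bar E$. These conditions are open, and $\partial E$ is a null set. By Fubini's theorem we may assume that $v$ and $w$ span a plane which meets $\partial E$ in a set of zero area. Choose an invertible $\Lambda_0$ with $\Lambda_0e_1=v$ and $\Lambda_0e_2=w$. The planar cone $E'=\{y:\Lambda_0(y,0)\in E\}$ contains the polar angles $0$ and $\pi/2$, while its closure omits $\pi/4$ and $\pi$. Hence there is a smooth $2\pi$-periodic function $g(\vartheta)$ which is not constant on $E'$ but satisfies $g'=0$ on $E'$.

Apply \eqref{gauss} with $\Lambda(y,x'')=\Lambda_0(y,\tau x'')$ and $W=|y|(g(\vartheta)-c_\tau)$, where $c_\tau$ makes the weighted mean zero. As $\tau\to0$, we have $\sigma\to1_{E'}(y)$ almost everywhere, and $c_\tau\to c$ along a subsequence. Since $\int|y|^2\,d\Gamma=2$, we obtain
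$$
2\int_{E'}(g-c)^2\,d\vartheta\le\int_{E'}\big((g-c)^2+|g'|^2\big)\,d\vartheta=\int_{E'}(g-c)^2\,d\vartheta.
$$
Thus $g=c$ on $E'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
\emph{(i) implies (ii).} By Theorem \ref{thm1}, it is enough to show that $\omega$ vanishes on average. Fix $x$ and $\gamma\in(0,1)$. Let $x^j\in\partial\Omega_j$ be a point nearest to $x$, and let $d_j=|x-x^j|$. Discard the radii $r=2^{-k}R$ which lie in some interval $(d_j,d_j/\gamma)$. Their number is bounded in terms of $M$ and $\gamma$.

For any remaining radius, each $1_{\Omega_j}$ is either constant on $B_r(x)$, or within
$$
\eps_j=N(\gamma+\theta_j(x^j,r))
$$
in the mean of the indicator function of a half space $\{y:(y-x)\cdot e^j>0\}$. The sets $\Omega_j$ are disjoint, so $|e^i+e^j|\le N(\eps_i+\eps_j)$ for any two distinct indices of the second kind. Hence $\omega(x,r)\le N\sum_j\eps_j$. We average over $r$, use (i), and let $\gamma\to0$.

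\emph{(ii) implies (iii).} This follows from Remark \ref{remell}.

\emph{(iii) implies (i).} Suppose that (i) fails for some $j$. Then there are $x_\nu\in\partial\Omega_j$, $R_\nu\le1$ and $L_\nu\to\infty$ for which the averages in \eqref{avg} stay above a positive constant. Discarding the first $\lfloor L_\nu^{1/2}\rfloor$ radii and passing to a subsequence, we may assume that $R_\nu\to0$ and that $x_\nu$ converges. After a rotation, $R_\nu^{-1}(\Omega_j-x_\nu)$ coincides with $E_{\phi_\nu}$ in a ball whose radius tends to infinity. Here the $\phi_\nu$ belong to the space $X$ of $K$-Lipschitz functions vanishing at $0$, which is compact under locally uniform convergence.

By (iii) and Remark \ref{remell}, the elliptic version of (RH) holds whenever the coefficients take one real symmetric positive definite value on $\Omega_j$ and another one outside. A linear change of variables and H\"older's inequality show that $E_{\phi_\nu}$ has property (H).

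Let $\phi_{\nu,k}=2^k\phi_\nu(2^{-k}\cdot)$, and let $\mathbb P_\nu$ be the average of the point masses at $\phi_{\nu,k}$ over $0\le k<L_\nu$. Along a subsequence, $\mathbb P_\nu$ converges weakly to a probability measure $\mathbb P$ on $X$. The flatness of $E_\phi$ in $B_1$ is a continuous function of $\phi$, and its integral with respect to $\mathbb P$ is positive. We reach a contradiction by showing that $\mathbb P$-almost every $\phi$ is linear.

For a unit vector $e$ and an integer $l\ge1$, consider the continuous function
$$
\Psi_{e,l}(\phi)=\iint_{2^{-l}<|s|,|s'|<2^l}\Big|\frac{\phi(se)}s-\frac{\phi(s'e)}{s'}\Big|^2\,ds\,ds'.
$$
By scaling, $\sum_{k<L_\nu}\Psi_{e,l}(\phi_{\nu,k})\le N(l,K)(\cE_\nu+1)$. Lemma \ref{lemline} then gives $\int\Psi_{e,l}\,d\mathbb P=0$. Using all $l$ and a countable dense set of vectors $e$, we see that $\mathbb P$-almost every $\phi$ satisfies $\phi(s\xi)=s\phi(\xi)$ for all real $s$.

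Moreover, each $\phi\in\supp\mathbb P$ is a limit of functions $\phi_{\nu,k}$ with $\nu\to\infty$. The corresponding coefficients converge almost everywhere, so the solutions in $B_R$ with fixed Dirichlet data converge in $W^1_2$. Hence \eqref{morrey} passes to the limit, and $E_\phi$ has property (H). By Lemma \ref{lemcone}, $\mathbb P$-almost every $\phi$ is linear. This contradiction completes the proof. \qed

\end{document}
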